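\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pair}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
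\numberwithin{equation}{section}

\title[The modular Gelfand--Kirillov conjecture]{The modular Gelfand--Kirillov conjecture for symplectic Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the modular Gelfand--Kirillov conjecture, taken over the Harish-Chandra center, fails for $\fsp_{2n}$ for every $n\geq3$ and in every odd characteristic, even after Weyl variables are adjoined. The same is true of its Poisson analogue. Together with Premet's theorem, this disproves that form of the conjecture in large characteristic for all simple groups of rank at least three outside type $A$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Overview}
Let $\fg$ be the Lie algebra of a split, simple, simply connected group $G$ over a field $k$, and let $D(\fg)$ be the skew field of fractions of $U(\fg)$. In characteristic zero, Gelfand and Kirillov \cite{gk66} conjectured that $D(\fg)$ is a Weyl skew field, and proved it in type $A$. Their conjecture was made for all algebraic Lie algebras. The first counterexamples, found by Alev, Ooms and Van den Bergh \cite{aov96}, are not semisimple.

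Alev observed that the question is also meaningful in characteristic $p>0$ (see \cite[\S1.3]{pre10}), and Bois \cite{boi06} answered it positively for $\mathfrak{gl}_n$, and for $\mathfrak{sl}_n$ when $p\nmid n$. In characteristic $p$ the center of $U(\fg)$ is much larger than the Harish-Chandra center $U(\fg)^G$. We consider the conjecture over the latter. It asks for an isomorphism of $U(\fg)^G$-algebras
\begin{equation}\label{eq. GK}
D(\fg)\cong D_M\left(\Frac U(\fg)^G\right),
\end{equation}
where $D_M(L)$ is the $M$-th Weyl skew field over $L$. In characteristic zero this is equivalent to the original conjecture. In characteristic $p$ it is the statement which Premet derives from the original conjecture by reduction, in the proof of \cite[Theorem 2.1]{pre10}.

Premet showed that \eqref{eq. GK} fails for large $p$, and hence in characteristic zero, unless $\fg$ has type $A_n$, $C_n$ or $G_2$. His obstruction, based on \cite{tan10} and \cite{ckpr11}, is that $k(\fg)$ is not purely transcendental over $k(\fg)^G$. It is not available in type $C$ (cf. \cite[Theorem 0.2]{ckpr11}), where he considered the conjecture plausible. In characteristic zero the remaining types have recently been treated in \cite{gkp}, with a negative answer. This does not decide the modular question, because an isomorphism in characteristic $p$ need not lift. To our knowledge, no case of type $C_n$ with $n\geq3$ has been decided in odd characteristic. We decide all of them.

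\subsection*{Main results}
Let $k$ be any field of characteristic different from $2$, and let $\fg=\fsp_{2n}$ with $n\geq3$.

Our main result (Theorem \ref{thm. main}) is that \eqref{eq. GK} does not hold. More generally, for any $m\geq0$ and any field $L$, no ring isomorphism
$$\Frac\left(U(\fg)\otimes_kA_m(k)\right)\longrightarrow D_M(L)$$
maps $U(\fg)^G$ into $L$. There is no lower bound on the characteristic in terms of $n$. It follows that in large characteristic \eqref{eq. GK} can hold only in types $A_n$, $C_2$ and $G_2$ (Corollary \ref{cor. all types}). We do not decide the last two types, and we say nothing about abstract isomorphisms which do not carry $U(\fg)^G$ into the field of coefficients.

Along the way we answer the Poisson form of the question, which goes back to Vergne \cite{ver72}; see \cite{ll16} for a quadratic variant in positive characteristic. We show that the Poisson field $k(\fg)$ has no rational Darboux coordinates over its field of invariants, even stably (Theorem \ref{thm. poisson}).

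The obstruction comes from the quadratic form $q_X(u)=\pair{u,Xu}$ attached to $X\in\fg$. For regular semisimple $X$ it is a sum of scaled norm forms, read off from the usual parametrization of maximal tori \cite[IV.2]{ss70}. The same passage from symplectic to orthogonal data describes positive depth theta lifts in \cite[Definition 5.8]{lm18} and \cite[\S3.3]{zha18}. We embed a multiple of $q_X$ in a Pfister form $\pi_X$, which is anisotropic for generic $X$. The main step is to show that $\pi_X$ is unramified at every discrete valuation that is trivial on the invariants and whose ring is closed under the Poisson bracket. Hence $\pi_X$ is constant in Poisson families over the affine line. An isomorphism \eqref{eq. GK} would give a chain of such families joining the generic point to a point where all brackets vanish, and there is no such point.

The use of unramified Pfister forms as an obstruction goes back to Colliot-Th\'el\`ene and Ojanguren \cite{cto89}. Degenerating a line to a chain of lines is the standard way to specialize $R$-equivalence \cite{kol04}. Anisotropy of a quadratic form over a field of symbols is also used in \cite{gkp}.

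\subsection*{Organization of the paper}
Section \ref{sec. prelim} collects facts on quadratic forms and introduces a normal form for elements of $\fg$ and the form $\pi_X$. Section \ref{sec. poisson} is commutative and ends with the Poisson theorem. Enveloping algebras are treated in Section \ref{sec. enveloping}.

\subsection*{Assumptions}
The ground field $k$ is arbitrary of characteristic different from $2$. Invariants of algebraic groups are taken in the sense of group schemes. Except in Remark \ref{rem. rank two} and Corollary \ref{cor. all types}, we have $G=\Sp_{2n}$ with $n\geq3$.

\subsection*{Notation and convention}
For a field $L$, let $A_M(L)$ be the Weyl algebra on $2M$ generators and $D_M(L)=\Frac A_M(L)$. A \emph{Poisson field} is a field over $k$ with a $k$-bilinear Lie bracket which is a derivation in each variable. A \emph{Casimir} is an element whose bracket with everything is zero. A bracket extends uniquely to a separable algebraic extension, and an element which is separable over a field of Casimirs is a Casimir.

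We write $W(F)$ for the Witt ring of $F$, and $[b_1,\dots,b_r]$ for a diagonal quadratic form. If $q$ is a quadratic form, $q(u,u')$ is the symmetric bilinear form with $q(u,u)=q(u)$. Discrete valuations are normalized, and $F_v$ is the completion of $F$ at $v$.

Let $V$ be the symplectic space with basis $e_{\pm1},\dots,e_{\pm n}$, where $\pair{e_i,e_{-i}}=1$ for $i>0$ and $\pair{e_r,e_s}=0$ for $r+s\neq0$. Let $G=\Sp(V)$. The trace form identifies $\fg$ with $\fg^*$ and $S(\fg)$ with $k[\fg]$. The bracket on $k[\fg]$ is
$$\{f,f'\}(Y)=\omega_Y(d_Yf,d_Yf'),\qquad \omega_Y(\zeta,\zeta')=\tr(Y[\zeta,\zeta']).$$
Define $\sigma_j\in k[\fg]^G$ by $\det(z-X)=z^{2n}+\sum_{j=1}^n\sigma_j(X)z^{2n-2j}$.

Let $B=TN$ be the Borel subgroup attached to the ordered isotropic vectors $e_1,\dots,e_n$. The diagonal torus $T$ acts on $e_r$ by $\varepsilon_r$, so that $\varepsilon_{-i}=-\varepsilon_i$. A function $f$ on $\fg$ has \emph{weight} $\beta=\sum_i\beta_i\varepsilon_i$ if $f(\Ad(h)^{-1}X)=\beta(h)f(X)$ for $h\in T$. Let $\Lambda$ be the span of $e_1,\dots,e_n$, and let $\fu\subset\fn$ be the abelian ideal of elements which kill $\Lambda$.

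\section{Preliminaries}\label{sec. prelim}

\subsection{Quadratic forms}
A \emph{Pfister form} is a tensor product of binary forms $[1,b]$. We use the following standard facts; see \cite[Chapters VI, IX and X]{lam05}.
\begin{enumerate}
\item[(Q1)] An isotropic Pfister form is hyperbolic. If $c$ is a nonzero value of $[1,b]$, then $c[1,b]\cong[1,b]$.
\item[(Q2)] Over a complete discretely valued field with residue characteristic different from $2$, an anisotropic unimodular form has anisotropic reduction. In particular its nonzero values have even valuation.
\item[(Q3)] An anisotropic form over $\kappa$ stays anisotropic over $\kappa((t))$, hence over any purely transcendental extension. If $b_1,\dots,b_r$ are independent variables, then $\bigotimes_i[1,b_i]$ is anisotropic over $k(b_1,\dots,b_r)$.
\item[(Q4)] (Milnor) Suppose that a class in $W(\kappa(t))$ is represented by a unimodular form over the completion at each closed point of $\mathbb{A}^1_\kappa$. Then it comes from a unique class in $W(\kappa)$.
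\end{enumerate}

\begin{lem}\label{lem. norm}
Let $q$ be an anisotropic form over a field which is complete for a discrete valuation $v$ with $v(2)=0$. Put $\nu(u)=\frac12v(q(u))$. Then
$$v(q(u,u'))\geq\nu(u)+\nu(u'),\qquad \nu(u+u')\geq\min(\nu(u),\nu(u')),$$
and the second inequality is an equality if $q(u,u')=0$.
\end{lem}

\begin{proof}
If the first inequality fails, then $q(u,u')^2-q(u)q(u')$ is a nonzero square by Hensel's lemma, so $u$ and $u'$ span an isotropic plane. The second inequality follows from the first. If $q(u,u')=0$, then $q(u,u+u')=q(u)$, so the first inequality gives $\nu(u)\geq\nu(u+u')$. The same holds for $u'$.
\end{proof}

\subsection{A normal form}
For $X\in\fg$, the bilinear form $q_X(u,u')=\pair{u,Xu'}$ is symmetric. Put $\Delta_0=1$ and, for $1\leq i\leq n$,
$$\Delta_i(X)=\det\left(q_X(e_r,e_s)\right)_{1\leq r,s\leq i},\qquad a_i=\Delta_i/\Delta_{i-1}.$$
For $r,s>0$ the linear function $X\mapsto q_X(e_r,e_s)$ belongs to $\fu$. Hence $\Delta_i\in S(\fu)^N$. Let $\fg^\circ$ be the open set where $\Delta_1\cdots\Delta_n\neq0$. Let $\Sigma\subset\fg^\circ$ be defined by the following equations, for $1\leq i,j\leq n$:
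\begin{equation}\label{eq. normal form}
q_X(e_i,e_j)=\delta_{ij}a_i,\qquad a_jq_X(e_i,e_{-j})+a_iq_X(e_j,e_{-i})=0.
\end{equation}

\begin{lem}\label{lem. normal form}
The adjoint action gives an isomorphism $N\times\Sigma\cong\fg^\circ$. For $X\in\Sigma$ and $i>0$ we have
\begin{equation}\label{eq. dual basis}
e_{-i}=\frac{Xe_i}{a_i}-\sum_{j=1}^n\frac{\pair{Xe_i,Xe_j}}{2a_ia_j}\,e_j.
\end{equation}
\end{lem}

\begin{proof}
We work over any $k$-algebra. An element of $N$ is the same as a symplectic basis $(u_r)$ such that $u_i-e_i$ lies in the span of $e_1,\dots,e_{i-1}$ for all $i>0$. Given $X\in\fg^\circ$, we must show that exactly one such basis satisfies \eqref{eq. normal form}.

The first equations determine $u_1,\dots,u_n$, by Gram--Schmidt. The completions to a symplectic basis are permuted simply transitively by the substitutions $u_{-j}\mapsto u_{-j}+\sum_lb_{jl}u_l$ with $(b_{jl})$ symmetric. Such a substitution adds $2a_ia_jb_{ij}$ to the left side of the second equation. So exactly one completion works.

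Put $\gamma_{ij}=\pair{Xu_i,Xu_j}/(a_ia_j)$ and $u'_{-i}=a_i^{-1}Xu_i-\frac12\sum_j\gamma_{ij}u_j$. Then
$$\pair{u_i,u'_{-j}}=\delta_{ij},\qquad\pair{u'_{-i},u'_{-j}}=0,\qquad q_X(u_i,u'_{-j})=-\tfrac12a_i\gamma_{ij}.$$
Since $(\gamma_{ij})$ is skew-symmetric, this is the required completion.
\end{proof}

Put $R=k[\fg^\circ]^N=k[\Sigma]$. It is a Poisson subalgebra of $k[\fg^\circ]$. It is graded by weights, $R=\bigoplus_\beta R_\beta$, and the bracket respects this grading. It is generated by the $a_i^{-1}$ and by the elements $y_{rs}$ which are given on $\Sigma$ by
$$y_{rs}(X)=q_X(e_r,e_s),\qquad r,s\in\{\pm1,\dots,\pm n\}.$$
The element $y_{rs}$ has degree $1$ and weight $\varepsilon_r+\varepsilon_s$, and $y_{ii}=a_i$ for $i>0$.

A \emph{point} of $R$ over a field $F$ is a $k$-algebra homomorphism $\xi:R\to F$. It corresponds to an element $X_\xi\in\Sigma(F)$.

\subsection{Pfister forms of regular elements}\label{subsec. pfister}
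Let $K=k(m_1,\dots,m_n)$, where the $m_j$ are independent variables. Let $F$ be an extension of $K$ in which no $m_j$ is a square. We say that $X\in\fg(F)$ has \emph{type $\mathbf{m}$} if
$$\det(z-X)=\prod_{j=1}^n(z^2-m_j).$$
In this case $V\otimes F$ is the sum of the planes $V_j=\ker(X^2-m_j)$. They are mutually orthogonal for $\pair{\cdot,\cdot}$ and for $q_X$. If $u\in V_j$ is nonzero, then $u,Xu$ is a basis of $V_j$, so $c_j=q_X(u)$ is nonzero. Moreover
\begin{equation}\label{eq. plane}
q_X(u,Xu)=0,\qquad q_X(Xu)=-m_jq_X(u).
\end{equation}
Thus $q_X$ is the orthogonal sum of the forms $c_j[1,-m_j]$. We define
$$\pi_X=\bigotimes_{j=1}^n[1,-m_j]\otimes\bigotimes_{j=2}^n[1,c_1c_j].$$
By (Q1), its isometry class does not depend on the choice of the vectors $u$. So it depends only on the $G(F)$-conjugacy class of $X$. It contains $c_1q_X$ as a subform. Hence
\begin{equation}\label{eq. isotropic}
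q_X\textrm{ isotropic}\ \Longrightarrow\ \pi_X\textrm{ hyperbolic},
\end{equation}
and this remains true over any extension of $F$.

For a point $\xi$ of $R$, we say that $\xi$ has type $\mathbf{m}$ if $X_\xi$ does. We then write $q_\xi$ and $\pi_\xi$ for the two forms.

\begin{lem}\label{lem. generic}
Let $\kappa_0=k(\fg)(m_1,\dots,m_n)$ be a splitting field of $z^n+\sum_j\sigma_jz^{n-j}$ over $k(\fg)$. Then the $m_j$ are Casimirs and non-squares in $\kappa_0$. The inclusion $\eta:R\to\kappa_0$ has type $\mathbf{m}$, and $\pi_\eta$ is anisotropic.
\end{lem}

\begin{proof}
The $m_j$ are separable over $k(\sigma_1,\dots,\sigma_n)$, so they are Casimirs. Let $K'=K(c_1,\dots,c_n)$ with new variables $c_j$, and define $X_0\in\fg(K')$ by
$$X_0e_j=c_je_{-j},\qquad X_0e_{-j}=m_jc_j^{-1}e_j.$$
Let $g\in G(K'(G))$ be the generic element and $X=\Ad(g)X_0$. Over $\bar k$, every element of $\fg$ with distinct eigenvalues is conjugate to a specialization of $X_0$. So $X$ is a generic point of $\fg$, and it gives an embedding $\kappa_0\subset K'(G)$.

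The form $\pi_{X_0}$ is anisotropic over $K'$ by (Q3). Since $G$ is rational, it stays anisotropic over $K'(G)$. Finally $X_\eta$ is conjugate to $X$, and hence to $X_0$, over $K'(G)$.
\end{proof}

\section{Poisson points}\label{sec. poisson}
A point of $R$ over a Poisson field is called a \emph{Poisson point} if it preserves brackets. In this section we show that the Pfister form of a Poisson point cannot vary along an affine line. The proof compares two estimates for the rank of a matrix of brackets.

\subsection{Ranks of brackets}
Let $I\subset\{1,\dots,n\}$. We call a weight $\beta$, and an element of $R_\beta$, \emph{$I$-odd} if $\sum_{i\in I}\beta_i$ is odd.

\begin{lem}\label{lem. rank}
Let $F$ be a field over $k$, and let $Y\in\Sigma(F)$ have $2n$ distinct eigenvalues.
\begin{enumerate}
\item The numbers $\{y_{rs},y_{r's'}\}(Y)$ are not all zero.
\item Suppose that all $I$-odd elements of $R$ vanish at $Y$. Then the matrix $\left(\{y,y'\}(Y)\right)$, where $y,y'$ run over the $I$-odd $y_{rs}$, has rank $2|I|(n-|I|)$.
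\end{enumerate}
\end{lem}

\begin{proof}
Extend scalars to $F$, and take orthogonal complements with respect to $\omega_Y$. By Lemma \ref{lem. normal form}, the differentials $d_Yy_{rs}$ span the annihilator of $[\fn,Y]$, which is $\fn^\perp$. The radical of $\omega_Y$ is the centralizer of $Y$ in $\fg$. It has dimension $n$ and consists of polynomials in $Y$.

We claim that $\omega_Y$ is non-degenerate on $\fb$. Write $\fb=\fb_0\oplus\fu$, where $\fb_0$ is the algebra of upper triangular endomorphisms of $\Lambda$. The subspace $\fu$ is isotropic, and it is dual to the space of symmetric forms on $\Lambda$. Let $A$ be the diagonal matrix with entries $a_i(Y)$. Up to a nonzero constant, the pairing of $\fb_0$ with $\fu$ is given by $\zeta\mapsto{}^t\zeta A+A\zeta$. This map is a bijection from $\fb_0$ to the symmetric matrices, which proves the claim.

It follows that $\fg=\fb\oplus\fb^\perp$, and that $\omega_Y$ has rank $2n^2-(n^2+n)>0$ on $\fb^\perp\subset\fn^\perp$. This proves (1).

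For (2), let $h\in T$ act by $-1$ on $e_{\pm i}$ for $i\in I$, and by $1$ on the other basis vectors. The hypothesis says that $h$ commutes with $Y$. So the eigenspaces $\fg^+$ and $\fg^-$ of $\Ad(h)$ are orthogonal, and the radical lies in $\fg^+$. Hence $\omega_Y$ is non-degenerate on $\fg^-$. By the claim it is also non-degenerate on $\fb\cap\fg^-=\fn\cap\fg^-$. These two spaces have dimensions $4|I|(n-|I|)$ and $2|I|(n-|I|)$. Therefore $\fn^\perp\cap\fg^-$ is non-degenerate of dimension $2|I|(n-|I|)$. The differentials of the $I$-odd $y_{rs}$ lie in $\fg^-$ and the others lie in $\fg^+$. So the former span $\fn^\perp\cap\fg^-$.
\end{proof}

\subsection{Discrete valuations}
Let $\xi$ be a point of $R$ over $F$, and let $v$ be a discrete valuation of $F$ which is trivial on $k$. For a weight $\beta$ put
$$v_\xi(\beta)=\frac12\sum_{i=1}^n\beta_i\,v(\xi(a_i)).$$
We say that $\xi$ is \emph{bounded at $v$} if $v(\xi(f))\geq v_\xi(\beta)$ for all $\beta$ and all $f\in R_\beta$. It is enough to check this for the $y_{rs}$.

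\begin{lem}\label{lem. bounded}
Suppose that $\xi$ has type $\mathbf{m}$, that $v$ is trivial on $K$, and that $q_\xi$ is anisotropic over $F_v$. Then $\xi$ is bounded at $v$.
\end{lem}

\begin{proof}
Put $X=X_\xi$ and $\rho_r=v_\xi(\varepsilon_r)$, and let $\nu$ be as in Lemma \ref{lem. norm}. By \eqref{eq. plane} we have $\nu(Xu)=\nu(u)$ on each $V_j$. Since the $V_j$ are orthogonal, this holds for all $u$.

For $i,j>0$ we have $\nu(e_i)=\rho_i$ and
$$v(\pair{Xe_i,Xe_j})=v(q_X(Xe_i,e_j))\geq\rho_i+\rho_j.$$
So every term on the right of \eqref{eq. dual basis} has $\nu\geq-\rho_i$. Thus $\nu(e_r)\geq\rho_r$ for all $r$, and Lemma \ref{lem. norm} gives $v(\xi(y_{rs}))\geq\rho_r+\rho_s$.
\end{proof}

\begin{prop}\label{prop. unramified}
Let $\xi$ be a Poisson point of type $\mathbf{m}$ over a Poisson field $F$. Let $v$ be a discrete valuation of $F$, trivial on $K$, whose valuation ring $\CO$ is closed under the bracket. Then $\pi_\xi$ is isometric over $F_v$ to a unimodular form.
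\end{prop}

\begin{proof}
By \eqref{eq. isotropic} we may assume that $q_\xi$ is anisotropic over $F_v$. Then $\xi$ is bounded at $v$. Put
$$I=\{i\ |\ v(\xi(a_i))\textrm{ is odd}\}.$$
A weight $\beta$ is $I$-odd exactly when $v_\xi(\beta)\notin\BZ$. We first show that $|I|$ is $0$ or $n$.

Let $\varpi$ be a uniformizer and $\mathsf{f}$ the residue field. For $f\in R_\beta$, take the residue of $\varpi^{-v_\xi(\beta)}\xi(f)$, computed in $F(\varpi^{1/2})$. This defines a homomorphism $R\to\mathsf{f}$, that is, an element $Y\in\Sigma(\mathsf{f})$. The $I$-odd elements vanish at $Y$. The characteristic polynomial of $Y$ is $\prod_j(z^2-m_j)$, because the $\sigma_j$ have weight zero. So Lemma \ref{lem. rank}(2) applies to $Y$.

For $g\in F^\times$, let $\delta(g)\in\mathsf{f}$ be the residue of $\{\varpi,g\}/g\in\CO$. Write $g,g'\in F^\times$ as powers of $\varpi$ times units, and apply the Leibniz rule. We find that $\varpi\{g,g'\}/(gg')$ lies in $\CO$ and has residue
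\begin{equation}\label{eq. rank two}
v(g)\delta(g')-v(g')\delta(g).
\end{equation}

Let $y$ be an $I$-odd generator of weight $\beta$. Then $v(\xi(y))\geq v_\xi(\beta)+\frac12$. Let $b_y\in\mathsf{f}$ be the residue of $\varpi^{-v_\xi(\beta)-1/2}\xi(y)$, and put
$$\ell_y=b_y\cdot\left(v(\xi(y)),\,\delta(\xi(y))\right)\in\mathsf{f}^2,$$
with $\ell_y=0$ if $\xi(y)=0$. Let $y'$ be another $I$-odd generator, of weight $\beta'$. Since $\xi$ is Poisson, $\{y,y'\}(Y)$ is the residue of $\varpi^{-v_\xi(\beta+\beta')}\{\xi(y),\xi(y')\}$. By \eqref{eq. rank two} this gives
$$\{y,y'\}(Y)=\det(\ell_y,\ell_{y'}).$$
So the matrix in Lemma \ref{lem. rank}(2) has rank at most $2$, and $|I|(n-|I|)\leq1$. As $n\geq3$, we conclude that $|I|$ is $0$ or $n$.

Let $\epsilon\in\{0,1\}$ be the common parity of the $v(\xi(a_i))$. The vectors $\varpi^{\epsilon/2-v_\xi(\varepsilon_r)}e_r$ form a basis of $V\otimes F$. In this basis the Gram matrix of $\varpi^{-\epsilon}q_\xi$ is integral, because $\xi$ is bounded. Its determinant is $\det X_\xi=\pm m_1\cdots m_n$, which is a unit. By (Q2), all nonzero values of $q_\xi$ have valuation congruent to $\epsilon$ modulo $2$. Hence every $c_1c_j$ has even valuation, and the proposition follows.
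\end{proof}

\begin{rem}\label{rem. rank two}
For $n=2$ the case $|I|=1$ survives the rank count, and then the $\ell_y$ span $\mathsf{f}^2$. The $a_i$ are Casimirs of $R$, so \eqref{eq. rank two} shows that $v(\xi(a_i))$ is zero in $\mathsf{f}$. This is a contradiction in characteristic zero. In characteristic $p$ it allows odd multiples of $p$, and the argument gives nothing.
\end{rem}

\subsection{The affine line}\label{subsec. line}
Let $\kappa$ be a Poisson field containing $K$, in which the $m_j$ are Casimirs and non-squares. We extend the bracket to $\kappa(t)$ so that $t$ is a Casimir. Let $v_0$ and $v_\infty$ be the valuations at $t=0$ and $t=\infty$.

Let $\xi$ be a Poisson point of type $\mathbf{m}$ over $\kappa(t)$, and suppose that it is bounded at $v\in\{v_0,v_\infty\}$. For $f\in R_\beta$, let $(\ini_v\xi)(f)$ be the term of valuation $v_\xi(\beta)$ in the Laurent expansion of $\xi(f)$ at $v$; this term may be zero. Products and brackets of Laurent series are computed term by term. So $\ini_v\xi$ is again a Poisson point of type $\mathbf{m}$ over $\kappa(t)$.

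\begin{prop}\label{prop. line}
Let $\xi$ be a Poisson point of type $\mathbf{m}$ over $\kappa(t)$.
\begin{enumerate}
\item The class of $\pi_\xi$ comes from a unique element $[\xi]\in W(\kappa)$.
\item If $\xi$ is bounded at $v\in\{v_0,v_\infty\}$, then $[\ini_v\xi]=[\xi]$.
\item If $[\xi]\neq0$, then $\xi$ is bounded at $v_\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
The localizations of $\kappa[t]$ are closed under the bracket. So (1) follows from Proposition \ref{prop. unramified} and (Q4).

For (2), let $P_j(X)=\prod_{l\neq j}(X^2-m_l)/(m_j-m_l)$. For $X$ of type $\mathbf{m}$ this is the projection to $V_j$. For $i>0$, the function $X\mapsto q_X(P_j(X)e_i)$ on $\Sigma$ is an element $c_{ij}\in R_{2\varepsilon_i}\otimes K$. Put $\xi'=\ini_v\xi$, and extend $\xi$ and $\xi'$ to $R\otimes K$ by linearity. A Lagrangian subspace is never orthogonal to a non-degenerate plane. So for each $j$ there is an $i$ with $P_j(X_{\xi'})e_i\neq0$, and then $\xi'(c_{ij})\neq0$. This element is therefore the first term in the expansion of $\xi(c_{ij})$. Hence the two elements differ by a square in $\kappa(t)_v$. We may use them as the $c_j$ for $\xi'$ and $\xi$ respectively. So $\pi_{\xi'}\cong\pi_\xi$ over $\kappa(t)_v$, and (2) follows from (Q3).

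If $[\xi]\neq0$, then $\pi_\xi$ is not hyperbolic over $\kappa((t^{-1}))$, by (Q3). So (3) follows from \eqref{eq. isotropic} and Lemma \ref{lem. bounded}.
\end{proof}

For a field $L$, let $P_M(L)=L(x_1,\dots,x_{2M})$ with the $L$-bilinear bracket given by $\{x_i,x_{M+i}\}=1$ for $1\leq i\leq M$, all other pairs of variables commuting.

\begin{thm}\label{thm. poisson}
Let $F=\Frac(k(\fg)\otimes_kP_m(k))$ with $m\geq0$, and let $L$ be a field over $k$. No isomorphism of Poisson fields $F\to P_M(L)$ maps $k[\fg]^G$ into $L$.
\end{thm}

\begin{proof}
Suppose that there is one, and identify $F$ with $P_M(L)$. Let $s=(s_1,\dots,s_{2M})$ be new Casimir variables, and put $\kappa=F(s)(m_1,\dots,m_n)$ with the $m_j$ as in Lemma \ref{lem. generic}. This is a purely transcendental extension of $\kappa_0$.

The $L$-linear substitution $x_i\mapsto x_i+s_it$ is a Poisson homomorphism $F\to\kappa(t)$. It fixes the $\sigma_j$, so its restriction $\xi$ to $R$ has type $\mathbf{m}$. The point $\xi$ is bounded at $v_0$, with $\ini_{v_0}\xi=\eta$. So $[\xi]\neq0$ by Lemma \ref{lem. generic} and Proposition \ref{prop. line}, and $\xi$ is bounded at $v_\infty$.

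The expansions at $t=\infty$ of the values of $\xi$ have leading coefficients in $L(s)$. So the Poisson point $\ini_{v_\infty}\xi$ takes values in $L(s,t)$, on which the bracket is zero. This contradicts Lemma \ref{lem. rank}(1).
\end{proof}

\section{Enveloping algebras}\label{sec. enveloping}
An isomorphism of skew fields need not respect any given filtrations, so Theorem \ref{thm. poisson} cannot be applied directly. Instead we translate the Weyl generators as in its proof, and then take symbols for a one-parameter family of valuations. The single line is thereby replaced by a chain of lines.

\subsection{A quantization of the normal form}
Let $U=U(\fg)$, with its PBW filtration $U_{\leq d}$. The following lemma is known (cf. \cite{fp87}); we include a proof that covers every odd characteristic.

\begin{lem}\label{lem. splitting}
There is a $G$-equivariant filtered linear isomorphism $U\to S(\fg)$ which induces the identity on associated graded spaces. Hence $\gr(U^H)=S(\fg)^H$ for every subgroup $H$ of $G$.
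\end{lem}

\begin{proof}
Let $\CD_Z$ denote the sheaf of crystalline differential operators on a smooth variety $Z$, that is, the enveloping algebra of its tangent Lie algebroid. We have $\CD_G=\CO_G\otimes U$ and $\CD_\fg=\CO_\fg\otimes S(\fg)$. So the fibers $\CD_G/\fm_1\CD_G$ and $\CD_\fg/\fm_0\CD_\fg$ are $U$ and $S(\fg)$, as filtered $G$-modules. The Cayley map $X\mapsto(1+X/2)(1-X/2)^{-1}$ is a $G$-equivariant isomorphism from a neighborhood of $0$ to a neighborhood of $1$. Its differential at $0$ is the identity. It identifies the two fibers as required.
\end{proof}

Since $\fu$ is abelian, we may regard $\Delta_i\in S(\fu)^N=U(\fu)^N$ as an element of $U^N$. It is central in $U^N$, because $U^N$ commutes with $\fn$. Let $\hbar$ be a central variable. Put $\hat\Delta_i=\hbar^i\Delta_i$ and $\hat a_i=\hat\Delta_i\hat\Delta_{i-1}^{-1}$, and define
$$\CR=\Big(\bigoplus_{d\geq0}\hbar^d\,U^N_{\leq d}\Big)\left[\hat\Delta_1^{-1},\dots,\hat\Delta_n^{-1}\right]\subset D(\fg)[\hbar^{\pm1}].$$
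This algebra is graded by the degree in $\hbar$ and by the weights of $T$. By Lemma \ref{lem. splitting} we have $\CR/\hbar\CR=R$, and $\hbar^{-1}[\cdot,\cdot]$ induces the bracket of $R$.

For each nonzero $y=y_{rs}$, choose a lift $\hat y\in\CR$ of the same degree and weight. Let $\mathcal{Y}$ be the finite set of these lifts. Also choose lifts $\hat\sigma_j\in\hbar^{2j}U^G_{\leq2j}$ of the $\sigma_j$.

\begin{lem}\label{lem. generators}
The $k$-algebra $\CR$ is generated by $\hbar$, the $\hat a_i^{\pm1}$ and $\mathcal{Y}$.
\end{lem}

\begin{proof}
Give an element of degree $d$ and weight $\beta$ the \emph{height} $d-\frac12\sum_i\beta_i$, which is an integer. Every root satisfies $\frac12\sum_i\beta_i\leq1$, and $\hat\Delta_i$ has height $0$. So nonzero homogeneous elements of $\CR$ have non-negative height. Modulo the subalgebra in question, a homogeneous element is $\hbar$ times a homogeneous element whose height is smaller by one. The lemma follows by induction on the height.
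\end{proof}

\subsection{Gauss valuations}\label{subsec. gauss}
Fix $m,M\geq0$. Put $\CA=U\otimes_kA_m(k)$ and $D=\Frac\CA$. We filter $A_m(k)$ by the order of differential operators, and write $\deg$ for the resulting degree on $\CA$. Adjoin central variables $s=(s_1,\dots,s_{2M})$ of degree zero, and all rational powers of $\hbar$. Let
$$E=\Frac\CA[s][\hbar^\BQ].$$
Let $\tau$ be one more central variable. For $r\in\BQ$ and $b_{\alpha,i}\in\CA[s]$ put
$$w_r\Big(\sum_{\alpha,i}b_{\alpha,i}\,\hbar^\alpha\tau^i\Big)=\min_{\alpha,i}\left(\alpha+ir-\deg b_{\alpha,i}\right).$$
The associated graded ring is the commutative domain $(\gr\CA)[s,\tau][\hbar^\BQ]$. So $w_r$ extends to a valuation of the skew field $E(\tau)$. Its restriction to $E$ does not depend on $r$. It satisfies
\begin{equation}\label{eq. commutator}
w_r([g,g'])\geq w_r(g)+w_r(g')+1.
\end{equation}
This is clear for polynomials. It passes to fractions by the Leibniz rule and the identity $[g^{-1},g']=-g^{-1}[g,g']g^{-1}$.

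For every $r$, the residue field of $w_r$ is $\kappa_1(t)$, where $\kappa_1=\Frac(\gr\CA)(s)$ and $t$ is the residue of $\hbar^{-r}\tau$. By \eqref{eq. commutator}, $\hbar^{-1}[\cdot,\cdot]$ induces a Poisson bracket on it. This is the usual bracket of $\gr\CA$, with $s$ and $t$ as Casimirs. For nonzero $g\in E(\tau)$, let $\ini_r(g)\in\kappa_1(t)^\times$ be the residue of $\hbar^{-w_r(g)}g$.

\begin{lem}\label{lem. newton}
Let $g\in E(\tau)$ be nonzero.
\begin{enumerate}
\item There is a finite subset of $\BQ$ such that, on each interval of its complement, $r\mapsto w_r(g)$ is affine with rational coefficients and $\ini_r(g)$ is constant.
\item Fix $r\in\BQ$. For all small rational $\epsilon>0$,
$$w_{r+\epsilon}(g)=w_r(g)+\epsilon\,v_0(\ini_rg),\qquad w_{r-\epsilon}(g)=w_r(g)+\epsilon\,v_\infty(\ini_rg).$$
Moreover $\ini_{r+\epsilon}(g)$ and $\ini_{r-\epsilon}(g)$ are the first terms in the Laurent expansions of $\ini_r(g)$ at $v_0$ and $v_\infty$ respectively.
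\end{enumerate}
\end{lem}

\begin{proof}
Both statements are compatible with products and inverses. So we may assume that $g=\sum_ig_i\tau^i$ with $g_i\in E$. Then $w_r(g)=\min_i(w_0(g_i)+ir)$, and $\ini_r(g)$ is the sum of the terms $\ini_0(g_i)t^i$ for which the minimum is attained. When $r$ increases slightly, only the least of these $i$ remains. When $r$ decreases slightly, only the greatest remains.
\end{proof}

\subsection{The Gelfand--Kirillov conjecture}

\begin{thm}\label{thm. main}
Let $k$ be a field of characteristic different from $2$, and let $\fg=\fsp_{2n}$ with $n\geq3$. Let $m,M\geq0$, and let $L$ be a field. No ring isomorphism
$$\Frac\left(U(\fg)\otimes_kA_m(k)\right)\longrightarrow D_M(L)$$
maps $U(\fg)^G$ into $L$.
\end{thm}

\begin{proof}
Suppose that there is one. We use the notation of \S\ref{subsec. gauss} and identify $D$ with $D_M(L)$. Let $x_1,\dots,x_{2M}$ be the Weyl generators. There is a homomorphism
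$$\varphi:D[\hbar^{\pm1}]\longrightarrow E(\tau),\qquad\varphi(x_i)=x_i+s_i\tau,$$
which fixes $L$ and $\hbar$. In particular it fixes $k$ and the $\hat\sigma_j$.

If $b\in A_M(L)$ is nonzero, then $\varphi(b)$ is a polynomial in $\tau$ with constant term $b$. Its leading coefficient lies in $L[s]$, so it is central in $E$. Taking quotients, we get the following for all $f\in\hbar^\BZ D^\times$.
\begin{enumerate}
\item[(a)] For $r\gg0$ we have $w_r(\varphi f)=w_r(f)$ and $\ini_r(\varphi f)=\ini_r(f)$.
\item[(b)] For $r\ll0$ the element $\ini_r(\varphi f)$ is a Casimir.
\end{enumerate}
Put $\kappa=\kappa_1(m_1,\dots,m_n)$, with the $m_j$ as in Lemma \ref{lem. generic}. This field is purely transcendental over $\kappa_0$. So \S\ref{subsec. line} applies to it, and $[\eta]\neq0$.

\smallskip\noindent\emph{Step 1: the points $\xi_r$.}
For $f\in\CR$ of weight $\beta$, put
$$\rho_r(\beta)=\frac12\sum_i\beta_i\,w_r(\varphi\hat a_i),\qquad\mu_r(f)=w_r(\varphi f)-\rho_r(\beta).$$
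We have $\mu_r(\hat a_i^{\pm1})=0$ and $\mu_r(\hbar)=1$. Call $r$ \emph{admissible} if $\mu_r(\hat y)\geq0$ for all $\hat y\in\mathcal{Y}$. In that case $\mu_r(f)\geq0$ for every weight vector $f\in\CR$, by Lemma \ref{lem. generators}.

For admissible $r$, send $f$ to the $w_r$-residue of $\hbar^{-\rho_r(\beta)}\varphi(f)$. This is a ring homomorphism which kills $\hbar\CR$ and is compatible with $\hbar^{-1}[\cdot,\cdot]$. So it defines a Poisson point
$$\xi_r:R\longrightarrow\kappa(t).$$
Since $\varphi$ fixes the $\hat\sigma_j$, the point $\xi_r$ has type $\mathbf{m}$. We have $\xi_r(a_i)=\ini_r(\varphi\hat a_i)$. Also $\xi_r(y)=\ini_r(\varphi\hat y)$ if $\mu_r(\hat y)=0$, and $\xi_r(y)=0$ if $\mu_r(\hat y)>0$.

Call $r$ \emph{good} if it is admissible and $[\xi_r]\neq0$. By (a), every $r\gg0$ is admissible with $\xi_r=\eta$, and so is good.

\smallskip\noindent\emph{Step 2: every $r$ is good.}
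By Lemma \ref{lem. newton}(1), there is a finite set $\Gamma\subset\BQ$ with the following property. On each interval of $\BQ\setminus\Gamma$, the elements $\ini_r(\varphi\hat a_i)$ and $\ini_r(\varphi\hat y)$ are constant, and each $\mu_r(\hat y)$ is always positive, always zero or always negative. So either all points of such an interval are good or none is. It therefore suffices to take $r\in\Gamma$, to assume that $r+\epsilon$ is good for small $\epsilon>0$, and to prove that $r$ and $r-\epsilon$ are good.

By continuity $r$ is admissible. Put $\xi=\xi_r$, and let $\hat y\in\mathcal{Y}$ have weight $\beta$. If $\mu_r(\hat y)>0$, then $\xi(y)=0$ and $\mu_{r\pm\epsilon}(\hat y)>0$. If $\mu_r(\hat y)=0$, then Lemma \ref{lem. newton}(2), applied to $\varphi\hat y$ and the $\varphi\hat a_i$, gives
$$\mu_{r\pm\epsilon}(\hat y)=\epsilon\left(v(\xi(y))-v_\xi(\beta)\right).$$
Here $v=v_0$ for the upper sign and $v=v_\infty$ for the lower sign. Hence $r\pm\epsilon$ is admissible if and only if $\xi$ is bounded at $v$. In that case the last statement of Lemma \ref{lem. newton}(2) shows that $\xi_{r\pm\epsilon}$ and $\ini_v\xi$ agree on the generators of $R$, so they are equal.

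Since $r+\epsilon$ is good, $\xi$ is bounded at $v_0$. Proposition \ref{prop. line}(2) gives $[\xi]=[\xi_{r+\epsilon}]\neq0$, so $r$ is good. By Proposition \ref{prop. line}(3), $\xi$ is bounded at $v_\infty$. So $r-\epsilon$ is admissible, and $[\xi_{r-\epsilon}]=[\xi]\neq0$.

\smallskip\noindent\emph{Step 3: conclusion.}
Take $r\ll0$. By Step 2 the Poisson point $\xi_r$ is defined, and $X_{\xi_r}$ has distinct eigenvalues. By (b), all values of $\xi_r$ are Casimirs. So all brackets of elements of $R$ vanish at $X_{\xi_r}$. This contradicts Lemma \ref{lem. rank}(1).
\end{proof}

\begin{cor}\label{cor. all types}
Let $G$ be a simple, simply connected group of rank at least $3$, not of type $A$, over an algebraically closed field of characteristic $p$. If $p$ is sufficiently large in terms of the root system, then there is no isomorphism \eqref{eq. GK}. In type $C$ it suffices that $p$ is odd.
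\end{cor}

\begin{proof}
For the types $B_n$ with $n\geq3$, $D_n$ with $n\geq4$, $E_6$, $E_7$, $E_8$ and $F_4$, this is due to Premet \cite[\S\S3--4]{pre10}. For $C_n$ with $n\geq3$, apply Theorem \ref{thm. main} with $m=0$ and $L=\Frac U(\fg)^G$.
\end{proof}

\end{document}
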